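\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THEOREM]{Definition}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

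\title[Concentration for the Strongly Singular Euler Alignment System]{Finite-Time Concentration without Vacuum\\ for the Strongly Singular Euler Alignment System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth solutions of the pressureless Euler Alignment system on $\T^d$, $d\ge3$, whose density becomes infinite in finite time although the communication protocol is strongly singular of positive order $\alpha\le\frac1{20}$. The initial density is constant, the initial velocity is a trigonometric polynomial, and there is no external force. The density remains bounded away from zero up to the singular time, so the dissipation never degenerates. The protocol is $(1+h(x))|x|^{-d-\alpha}$, where $h\ge0$ is even, satisfies scale-invariant derivative bounds, and has arbitrarily small mean on every dyadic shell. In particular, its symbol is as close as we like, in ratio, to that of the fractional Laplacian. Unidirectional solutions with the same protocol have uniformly bounded densities. The singularity comes from a flow that reproduces itself: Finitely many swirling regions contract to thin filaments, and the alignment force exerted by these filaments creates a smaller, faster, and denser copy of the entire configuration.
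\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the pressureless Euler Alignment system
\begin{equation}\label{e:EA}
\left\{
\begin{aligned}
\p_t\rho+\n\cdot(\rho u)&=0,\qquad x\in\T^d,\ t>0,\\
\p_tu+u\cdot\n u&=\int_{\R^d}\phi(x-y)\big(u(y)-u(x)\big)\rho(y)\dd y,
\end{aligned}
\right.
\end{equation}
the hydrodynamic counterpart of the Cucker--Smale model \cite{CS}. The density $\rho$ and velocity $u$ are regarded as periodic functions on $\R^d$, and the \textit{communication protocol} $\phi\ge0$ is even.

For locally integrable $\phi$, smooth solutions can concentrate mass in finite time. Adeleke and Leslie \cite{AL} recently showed how to continue them uniquely when the velocity is \textit{unidirectional}, by exploiting an extra conservation law available in that geometry. For \textit{strongly singular} protocols, comparable to $|x|^{-d-\alpha}$ with $\alpha>0$, the same conservation law prevents concentration altogether. For $\phi=|x|^{-d-\alpha}$, one-dimensional and unidirectional solutions with positive density are now known to stay smooth for every $\alpha\in(0,2)$. This is surprising when $\alpha<1$, where the fractional Burgers equation forms shocks. The usual explanation is that compression raises the density, and a higher density strengthens the dissipation.

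A basic question is whether this effect survives for general multidimensional velocities. We show that it can fail.

\subsection{Main results and contributions}

\subsubsection{Concentration in Finite Time}
By a \textit{classical solution} we mean a $C^1$ solution with $\rho>0$.

\begin{THEOREM}\label{t:main}
Let $d\ge3$, $0<\alpha\le\frac1{20}$, and $\theta>0$. There exist an even function $h\in C^\infty(\R^d\setminus\{0\})$ satisfying
\begin{equation}\label{e:h}
h\ge0,\qquad |\n^kh(x)|\le C_k|x|^{-k}\quad(k\ge0),\qquad \sup_{r>0}\int_{r<|x|<2r}\frac{h(x)}{|x|^d}\dd x\le\theta,
\end{equation}
a divergence-free trigonometric polynomial $u^0$, and a time $T<\infty$, such that the following holds for
\[
\phi(x)=\frac{1+h(x)}{|x|^{d+\alpha}}.
\]
System \eqref{e:EA} has a unique classical solution on $[0,T)$ with initial data $(1,u^0)$. This solution is smooth, and
\[
\inf_{\T^d\times[0,T)}\rho>0,\qquad \sup_{\T^d\times[0,T)}|u|<\infty,\qquad \lim_{t\to T-}\|\rho(t)\|_{L^\infty}=\infty.
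\]
\end{THEOREM}

We know of no earlier example in the literature of breakdown for \eqref{e:EA} with a strongly singular protocol and smooth non-vacuous data. Summing \eqref{e:h} over dyadic shells gives
\[
c_{d,\alpha}|\xi|^\alpha\le\int_{\R^d}(1-\cos\xi\cdot x)\,\phi(x)\dd x\le(1+C_{d,\alpha}\theta)\,c_{d,\alpha}|\xi|^\alpha .
\]
Thus the example is a small perturbation of the fractional Euler Alignment system at the level of symbols. It also shows that a lower bound on the density is not a continuation criterion in this class.

We do not settle the case $h\equiv0$, the case $d=2$, or the case of larger $\alpha$. As in \cite{AL}, protocols are allowed to be non-radial, and we use this freedom in an essential way. Our $\phi$ is not radially monotone, $h$ is constructed together with the data, and the constants $C_k$ are large.

\begin{REMARK}\label{r:uni}
Unidirectional solutions cannot concentrate for any protocol of the above form. Put $\mathcal Lf(x)=\int\phi(z)(f(x+z)-f(x))\dd z$. The quantity $e=\n\cdot u+\mathcal L\rho$ satisfies
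\[
\p_te+\n\cdot(ue)=(\n\cdot u)^2-\operatorname{tr}\big((\n u)^2\big),
\]
and the right side vanishes for unidirectional $u$. For smooth solutions it follows that $|e|\le C\rho$. At a maximum point of $\rho$ we then have $\p_t\rho\le\rho\,(C\rho-cr^{-\alpha}\rho+C_r)$ for every $r>0$, and a small $r$ yields a uniform bound. This is the argument of \cite{ST3,LS}.
\end{REMARK}

\subsubsection{A Self-Replicating Flow}
We work in three dimensions, in units in which alignment is weak, so that particles travel almost on straight lines. The velocity field contains finitely many regions that contract toward an axis while swirling around it. At time $1$, each of them narrowly misses a caustic. For a time of order $\e$ it forms a filament of width $\lambda=\e^{3/2}$ and density $\e^{-2}$, which slides along its own axis at unit speed.

The protocol contains small patches, of width $\lambda$ and total mass of order $\kappa$, that connect each filament to one common site. Each filament drags the material at that site into a thin straight jet, with velocity gradient of order $\kappa/(\e\lambda)$. Because the filaments are dense, this gradient can be large while $\kappa$ is far too small to disturb the filaments. Any compactly supported divergence-free field can be approximated by such jets. We choose the patches so that the jets add up to a copy of the original field, smaller by the factor $\lambda$ and faster by a factor $G=4\lambda^{-\alpha}$. Meanwhile the density at the site has been multiplied by $4$.

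\subsubsection{Analyticity and Feedback}
Two difficulties must be overcome in order to repeat this step indefinitely. First, the patches intended for later generations act from the start. We treat their effect as a perturbation that loses one derivative, and we therefore need to propagate analyticity. The radius of analyticity shrinks by a factor of at most about $\e^{7/5}$ in each generation, while lengths shrink by $\e^{3/2}$. The gap between these exponents closes the induction.

Second, a near miss is unstable. It requires finitely many conditions on the Taylor coefficients of the flow to hold very accurately. We enforce these conditions by adjusting finitely many parameters in the patches of each generation, using Brouwer's theorem.

\subsection{Background: regularity theory; cascade constructions}

\subsubsection{Regularity and breakdown for the Euler Alignment system}
For bounded protocols, regularity is governed by critical thresholds; see \cite{CCTT} for $d=1$ and \cite{CT} for multidimensional breakdown criteria. Continuations beyond breakdown are constructed in \cite{AL} and, with a Reynolds stress, in \cite{CCT}.

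For $\phi=|x|^{-1-\alpha}$ on $\T$, global regularity of non-vacuous solutions is due to Do, Kiselev, Ryzhik, and Tan \cite{DKRT} and to Shvydkoy and Tadmor \cite{ST1,ST3}. More general singular protocols are treated in \cite{KT,AR,MTX}. The known singularities in this setting \cite{Tan,AC} start from data with vacuum. The unidirectional problem was solved by Lear and Shvydkoy \cite{LS} for $\alpha>1$, by Li, Miao, Tan, and Xue \cite{LMTX} for $\alpha=1$, and recently by Tan and Xue \cite{TX} for $\alpha<1$. For general velocities, the available global results are perturbative \cite{Shv,DMPW}; the introduction of \cite{TX} discusses the open large-data problem.

\subsubsection{Ideas from the fluid dynamics literature}
The plan of designing an interaction so that a solution builds a smaller and faster copy of itself is due to Tao \cite{Tao}, who carried it out for an averaged Navier--Stokes equation. Here the transport terms are unchanged, and only the protocol is chosen. Scale-by-scale constructions also underlie the blowup results of C\'ordoba, Mart\'inez-Zoroa, and Zheng \cite{CMZ} and the unforced Euler construction presented in \cite{Zheng}. In those works the small scales are supplied by the force or by the data, whereas ours are generated by focusing.

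Our jets are related to the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}, and the formula that superposes them is the filtered backprojection of tomography \cite{Nat}. Tracking a radius of analyticity through the deformation of the flow goes back to Bardos and Benachour \cite{BB}.

\subsection{Notation, conventions, and general preliminaries}\label{ss:notation}
Until Section \ref{ss:conclusion} we take $d=3$. We write $B_R$ for the ball of radius $R$ about $0$, $P_e$ for the orthogonal projection onto $e^\perp$, and $\mathbf k=(0,0,1)$. For $a\in\R^3$ we put $a_\perp=(a_1,a_2)$ and $Ja=\mathbf k\times a$; we also use $J$ for the corresponding rotation of the plane. The normalized Gaussian of width $r$ is $\gamma_r(x)=(\pi r^2)^{-3/2}e^{-|x|^2/r^2}$.

We set $|\n^kF|=\sup_{|v|=1}|(v\cdot\n)^kF|$. By a theorem of Banach \cite{Banach}, this equals the norm of $\n^kF$ as a multilinear map. We use Kolmogorov's inequality \cite{Kol} in the form
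\begin{equation}\label{e:Kol}
\|\n^{k+1}F\|_\infty\le C_n\|\n^kF\|_\infty^{1-1/n}\|\n^{k+n}F\|_\infty^{1/n}.
\end{equation}

If $\phi$ and all its derivatives are integrable, the Lagrangian form of \eqref{e:EA},
\begin{equation}\label{e:Lag}
\ddot X(a)=\int\phi(X(a)-X(b))\big(\dot X(b)-\dot X(a)\big)\rho^0(b)\dd b,\qquad X|_{t=0}=\id,\quad \dot X|_{t=0}=u^0,
\end{equation}
is an ordinary differential equation in each space $C^k$ (cf.\ \cite{CCT}). Its solution is global and depends continuously on parameters. It yields a smooth solution of \eqref{e:EA} as long as $\det\n X>0$, and $\|u\|_\infty$ is nonincreasing.

Our parameters are chosen small in the order
\[
r_1,\quad \eta,\quad \beta,\quad \eta',\quad \delta,\quad \e .
\]
Constants may change from line to line, subject to the following rules.
\begin{itemize}
\item $C_0$ and $O_0(\cdot)$ are \textit{absolute}: They depend only on the fields fixed in Section \ref{ss:blocks}. The numbers $r_1$ and $\eta$ are also absolute.
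\item $C_\beta$ may also depend on $\beta$, and $C_1$ may depend on all the objects in Lemma \ref{l:jets}. Neither depends on $\delta$.
\item $C$ and $c$ may also depend on $\delta$ and $\alpha$, but not on $\e$.
\end{itemize}
The symbol $o(\cdot)$ refers to $\e\to0$. All estimates are uniform in the generation, the truncation, and the adjustable parameters introduced below.

\section{The model flow and the protocol}

\subsection{Building blocks}\label{ss:blocks}
We need one field that forms a filament and one that compresses the common site.

\begin{LEMMA}\label{l:blocks}
There are divergence-free fields $b_*,b_\circ\in C_c^\infty(\R^3;\R^3)$ such that, near $0$,
\[
b_*(a)=\mathbf k+(-a_1,-a_2,2a_3)+|a|^2Ja,\qquad b_\circ(a)=\tfrac{\sqrt3}2(a_1,-a_2,0),
\]
and such that $\det(I+s\n b_\circ(a))$ and $\det(I+s\n b_*(a))$ are positive on $\R^3\times[0,1]$, except that the second vanishes at $(a,s)=(0,1)$.
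\end{LEMMA}

\begin{proof}
Let $M$ be traceless, with $\det(I+sM)>0$ for $s\in[0,1]$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The field
\[
b_M(a)=-\tfrac13\n\times\big(\chi(\mathsf L^{-1}\log|a|)\,a\times Ma\big)
\]
equals $Ma$ on $B_1$, and its gradient is $\chi M+O(1/\mathsf L)$. Hence $\det(I+s\n b_M)>0$ for $s\in[0,1]$ if $\mathsf L$ is large. This gives $b_\circ$.

Next take $M=\diag(-1,-1,2)+J$. On $B_1$, replace the term $Ja$ in $b_M$ by $\Omega(|a|^2)Ja$, where $\Omega$ is smooth and nondecreasing, $\Omega(y)=y$ near $0$, and $\Omega=1$ near $1$. The Jacobian there is block triangular, with lower right entry $2$ and horizontal block $-I+JS$, where $S=\Omega I+2\Omega'a_\perp\otimes a_\perp$. The relevant determinant is $(1+2s)((1-s)^2+s^2\det S)$, and $\det S>0$ for $a\ne0$. Finally, add a compactly supported divergence-free field that equals $\mathbf k$ on the support of $b_M$ and has small gradient. Such a field is obtained by dilation.
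\end{proof}

For a map $H$ defined near $0$, let $\cJ(H)\in\R^{43}$ list the value $H(0)$, the derivatives of $H_\perp$ of orders $1,2,3$ at $0$, and $\p_1H_3(0)$, $\p_2H_3(0)$. Any such list is attained by a divergence-free polynomial, since $\p_3H_3$ is unconstrained. After cutting off vector potentials, we obtain divergence-free fields $b^1,\dots,b^{43}\in C_c^\infty$ for which the $\cJ(b^i)$ form the standard basis.

Given unit vectors $e_1,\dots,e_N$ and points $y_1,\dots,y_N$, fix rotations $O_j$ with $O_j\mathbf k=e_j$, and write $P_j=P_{e_j}$ and $z_j=y_j+e_j$. For $q=(q^0,(q^{j,i}))$ in the cube $Q=[-\eta,\eta]^{1+43N}$, the \textit{model field} is
\begin{equation}\label{e:model}
\bar u_q(x)=(1+q^0)b_\circ(x)+\sum_{j=1}^NO_j\Big(b_*+\sum_iq^{j,i}b^i\Big)\big(O_j^T(x-y_j)\big).
\end{equation}

\subsection{Synthesis by jets}
For $\beta\ge0$ and $\tau\in\R$, let $\varrho_\beta(\cdot,\tau)$ be the density of the pushforward of planar Lebesgue measure under
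\[
a\mapsto x=-\tau a+(\beta+|a|^2)Ja .
\]
This will be the cross-section of a filament. The map is a bijection with Jacobian $\tau^2+(\beta+|a|^2)(\beta+3|a|^2)$, and $|x|\le(|\tau|+\beta+|a|^2)^{3/2}$. Therefore
\[
\varrho_\beta(x,\tau)\le C_0(|\tau|+\beta+|x|^{2/3})^{-2}.
\]
The radial functions $\bar\varrho_\beta=\int_\R\varrho_\beta\dd\tau$ are thus bounded by $C_0|x|^{-2/3}$. As $\beta\to0$, they converge pointwise away from $0$ to $\bar\varrho_0$, which by scaling is a positive multiple of $|x|^{-2/3}$. Let $\Gamma$ be the convolution of $\bar\varrho_\beta$ with the planar Gaussian of width $\beta$. Then $\Gamma$ and its derivatives vanish at infinity, and $\Gamma\to\bar\varrho_0$ in $L^1+L^\infty$ as $\beta\to0$.

The next lemma says that the $N$ filaments of \eqref{e:model} suffice to reproduce all $N+1$ blocks, with each individual jet as weak as we like.

\begin{LEMMA}\label{l:jets}
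There is $\beta\in(0,1)$ such that, for every $\eta'>0$, one can find distinct unit vectors $e_1,\dots,e_N$, points $y_j$, a radius $R\ge10\max|y_j|$, and finite compactly supported measures $0\le\mu_j^q\le\mu_j$ on $\R^3$, depending continuously on $q\in Q$ in total variation, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The points $0$, $y_i$, $y_i+y_j$ $(i\le j)$, and $y_i-y_j$ $(i\ne j)$ are at mutual distance at least $1/\eta'$.
\item The divergence-free fields $U_j^q(x)=e_j\int\Gamma(P_j(x-p))\,\mu_j^q(\mathrm dp)$ satisfy
\[
\Big\|\sum_jU_j^q-\bar u_q\Big\|_{C^4(\R^3)}\le\frac{\eta^2}{10}.
\]
\item With $\cK_{ij}(x,\tau)=\int(1+|\tau|+|P_i(x-p)|^{2/3})^{-2}\mu_j(\mathrm dp)$, we have
\[
\max_{i,j}\int_\R\sup_x\cK_{ij}\dd\tau\le\eta',\qquad \int_\R\sup_{|x|\ge R/4}\sum_j\cK_{jj}\dd\tau\le3\eta'.
\]
\end{enumerate}
\end{LEMMA}

\begin{proof}
\textit{Step 1: A continuous superposition.} Let $b$ range over the fields $(1+q^0)b_\circ$ and all rotations of $b_*+\sum q^ib^i$, with $|q^0|,|q^i|\le\eta$. This family is compact and does not depend on $N$. All choices below are uniform over it.

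For $e\in S^2$, define $\vartheta_e$ on $e^\perp$ by $\widehat\vartheta_e(\xi)=c\,|\xi|\,e\cdot\widehat b(\xi)$. We have
\[
\int_{S^2}\int_{e^\perp}|\xi|\,F(e,\xi)\dd\xi\dd e=\int_{\R^3}\int_{S^2\cap\xi^\perp}F(e,\xi)\dd e\dd\xi,\qquad \int_{S^2\cap\xi^\perp}(e\cdot\widehat b)\,e\dd e=\pi\widehat b,
\]
the latter because $\widehat b(\xi)\perp\xi$. For the appropriate constant $c$, it follows that $b(x)=\int_{S^2}\vartheta_e(P_ex)\,e\dd e$.

Moreover $\vartheta_e=\bar\varrho_0*\chi_e$, where $\widehat\chi_e$ is a constant multiple of $|\xi|^{7/3}e\cdot\widehat b$. The function $\chi_e$ and its derivatives are $O(|x|^{-4})$, and $\chi_{-e}=-\chi_e$. Multiply $\chi_e$ by a radial cutoff of large radius, keeping the same name, and then take $\beta$ small. We find that $b$ is within $\eta^2/40$ in $C^4(\R^3)$ of
\[
\int_{S^2}(\Gamma*\chi_e)(P_ex)\,e\dd e=2\int_{S^2}\big(\Gamma*(\chi_e)_+\big)(P_ex)\,e\dd e .
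\]

\textit{Step 2: Discretization.} Partition $S^2$ into cells $S_1,\dots,S_N$ of small diameter, and pick $e_j\in S_j$. The Riemann sums for the last integral converge in $C^4(\R^3)$ as the partition is refined. On bounded sets this is clear. For large $|x|$, the integrand and its derivatives are bounded, and they are small unless $e$ lies in one of two small caps around $\pm x/|x|$. Hence both the integral and the sums are small there. Fix a partition for which the total error is at most $\eta^2/20$ and $\max|S_j|$ is sufficiently small in terms of $\eta'$.

\textit{Step 3: Placement of the blocks.} Put $y_0=0$ and $y_l=\mathsf Ly_l^*$, where the $y_l^*$ are generic. Specifically, the points in (a) are distinct, and the sets $\Sigma_l=y_l+\bigcup_j\R e_j$, $0\le l\le N$, are disjoint. Let $\chi_e^{l,q}$ correspond to the $l$th block of \eqref{e:model}. Define $\mu_j^q$ as the sum over $l$ of the measures with density $2|S_j|(\chi^{l,q}_{e_j})_+(\cdot-y_l)$ on the planes $y_l+e_j^\perp$. Define $\mu_j$ by taking the supremum of these densities over $q$.

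Now let $\mathsf L\to\infty$. Then (a) holds. The error associated with block $l$ decays away from $\Sigma_l$, and these sets separate, so (b) holds. The points $P_iy_l$ also separate, so
\[
\limsup_{\mathsf L\to\infty}\,\sup_x\cK_{ij}\le C_\beta|S_j|(1+|\tau|)^{-2}.
\]
Dominated convergence gives the first bound in (c). Finally, fix $\mathsf L$ and let $R\to\infty$. A distant point can be near only one of the lines $\R e_j$, and each line belongs to at most two indices. This gives the second bound.
\end{proof}

We fix $\eta'$ small in terms of $C_0$ and $C_\beta$. In particular, the blocks in \eqref{e:model} have disjoint supports, and the norms $\|\bar u_q\|_{C^k}$ have absolute bounds.

\subsection{The protocol}
Set
\begin{equation}\label{e:params}
\lambda=\e^{3/2},\qquad G=4\lambda^{-\alpha},\qquad \kappa=3G\lambda\e,\qquad \Lambda=\log\frac1\e,\qquad \nu=\frac{\log2}{\log(1/\lambda)},\qquad K=100.
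\end{equation}
Then $G\to\infty$ and $\nu\to0$ as $\e\to0$. The restriction $\alpha\le\frac1{20}$ enters through the bound $G^4\le C_0\e^{-0.3}$. For $q\in Q$, define the \textit{patches}
\[
\psi_q(x)=\sum_{j=1}^N\sum_\pm\int\gamma_{\beta\lambda}(\pm x-z_j+\lambda p)\,\mu_j^q(\mathrm dp).
\]
Given a sequence $(q_n)$ in $Q$ and an index $\bar n\le\infty$, put
\begin{equation}\label{e:phi}
\phi_{\bar n}(x)=\kappa\Lambda\int_{\lambda^{\bar n+1}}^\infty\gamma_r(x)\frac{\mathrm dr}{r^{1+\alpha}}+\kappa\sum_{m=0}^{\bar n}\lambda^{-m(3+\alpha)}\psi_{q_{m+1}}(x/\lambda^m).
\end{equation}
For $\bar n=\infty$, the first term is a constant multiple of $|x|^{-3-\alpha}$.

In \textit{generation $n$} we measure length, time, and density in the units $\lambda^n$, $G^{-n}$, and $4^n$. By the choice of $G$, system \eqref{e:EA} keeps its form, with protocol $\lambda^{n(3+\alpha)}\phi_{\bar n}(\lambda^nx)$. For $n\le\bar n$ we split this protocol as
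\begin{equation}\label{e:split}
\phi^{\old}+\kappa\psi_{q_{n+1}}+\phi^{\new}.
\end{equation}
Here $\phi^{\old}$ consists of the patches with $m<n$ and the centered Gaussians of rescaled width $r\ge1$.

\section{One generation of the cascade}\label{s:generation}

Throughout this section, $n\le\bar n<\infty$ and we work in the units of generation $n$. The pair $(\rho,u)$ solves \eqref{e:EA} with protocol \eqref{e:split}, on a torus of period at least $10R$. We denote time by $s$, the data at $s=0$ by $(\rho^0,u^0)$, and the flow map by $X(a,s)$. Put
\[
s_1=1-\e^{1/2},\qquad s_*=1+\delta/G,\qquad W(x,s)=\big(1+\dist(x,X(0,s))\big)^{-\nu},
\]
where the distance is taken on the torus. The weight $W$ varies very slowly. Its only purpose is to produce the lower bound on the density.

\begin{DEF}\label{d:adm}
The pair $(\rho^0,u^0)$ is \textit{admissible with parameter} $q\in Q$ if the following hold.
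\begin{enumerate}[label=(A\arabic*)]
\item $\|u^0-\bar u_q\|_{C^4(B_R)}\le\eta^2$, and $|\rho^0-1|+|\n\cdot u^0|\le\delta^{1/2}$ on $B_R$.
\item $0<\rho^0\le\Lambda G^2$ everywhere, and $\det(I+s\n u^0)\ge\frac12$ outside $B_R$ for $0\le s\le2$.
\item $|\n^{k+1}u^0|\le M_kW(\cdot,0)$ for $k\ge0$, and $|\n^k\log\rho^0|\le M_k$ for $k\ge1$. Here $M_k=\delta^{-2}$ for $k\le K$, and $M_k=\e^{-k/3}k!$ for $k>K$.
\end{enumerate}
\end{DEF}

For a map $H$, write $H_j(a)=O_j^T(H(y_j+O_ja)-H(0)-y_j)$, and put $H_*(a)=a+b_*(a)+\beta\e Ja$. The \textit{mismatch} of $H$ is
\[
\cM(H)=\Big(\tfrac23\big(\tfrac14\rho^0(0)-\det\n H(0)\big),\ \big(\cJ(H_j)-\cJ(H_*)\big)_{j=1}^N\Big)\in\R^{1+43N}.
\]
We measure it in the maximum norm, and set $\cM_0=\cM(\id+u^0)$. Since $\det(I+\n\bar u_q(0))=\frac14-\frac32q^0-\frac34(q^0)^2$, condition (A1) gives
\begin{equation}\label{e:M0}
|\cM_0-q|\le C_0(\eta^2+\delta^{1/2}+\e)\le\eta/2 .
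\end{equation}

The older scales exert a force that is smooth but too large to ignore. We isolate it by writing $u^\flat=\gamma_1*u$ and
\[
g(x,s)=\int\phi^{\old}(x-y)\big(u(y,s)-u^\flat(x,s)\big)\rho(y,s)\dd y .
\]
The \textit{reference flow} $\widehat X$ has the same initial position and velocity as $X$, and solves
\[
\p_s^2\widehat X=\mathbf 1_{\{s\le s_1\}}\,g(\widehat X,s).
\]
Once the solution is known on $[0,s_1]$, the reference flow is defined for all $s$, and we set $\cM_1=\cM(\widehat X(\cdot,1))$.

\begin{THEOREM}\label{t:step}
Let $(\rho^0,u^0)$ be admissible, with $|\cM_0|\le\e^{0.6}$.
\begin{enumerate}[label=(\alph*)]
\item The solution is smooth on $[0,s_1]$, and $|\cM_1-\cM_0|\le C\e^{0.7}$.
\item If also $\cM_1=0$, then the solution is smooth on $[0,s_*]$, and with $x_*=X(0,s_*)$, the pair
\[
\rho'(x)=\tfrac14\rho(x_*+\lambda x,s_*),\qquad u'(x)=\frac{u(x_*+\lambda x,s_*)-u(x_*,s_*)}{G\lambda}
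\]
is admissible with parameter $q_{n+1}$. On $[0,s_*]$, the functions $\rho$, $\n u$ and all their spatial derivatives have bounds independent of $\bar n$. Finally,
\begin{equation}\label{e:lower}
\rho(X(a,s),s)\ge e^{-CW(a,0)}\rho^0(a),\qquad |\n X(\cdot,s_*)^{-1}|\le CG .
\end{equation}
\end{enumerate}
\end{THEOREM}

The proof is a continuity argument. We set it up in Section \ref{ss:boot}, control high derivatives in Section \ref{ss:analytic}, and describe the reference flow in Section \ref{ss:ref}. Section \ref{ss:compare} closes the argument, and Section \ref{ss:next} identifies the new state.

\subsection{Bootstrap assumptions and estimates on the force}\label{ss:boot}
Labels in the balls $B(y_j,r_1)$, and the particles carrying them, are called \textit{core}. All others are \textit{regular}. Define
\[
\sigma=|1-s|+\e,\qquad w=\begin{cases}\sigma^{3/2},&s\le1,\\ \lambda,&s>1,\end{cases}\qquad
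\ell=\ell_0+\begin{cases}1.1/\sigma,&s\le1,\\0.1/\sigma,&s>1,\end{cases}\qquad \ell_0=C_2\Big(1+\frac\e{\sigma^2}\Big).
\]
Here $C_2\ge1$ is a sufficiently large multiple of the constant in Lemma \ref{l:ref} below. That constant does not depend on $C_2$. Put $A_0=0$, $\bar\rho=\Lambda^2G^2$, and
\[
A_k=\sup_x\frac{|\n^ku|}{W}\quad(k\ge1),\qquad L_k=\sup_x|\n^k\log\rho|,\qquad E_k=\sup_x\frac{|\n^k\rho|}\rho .
\]
We assume that the solution is smooth on $[0,\bar s]$ and satisfies the following there. In part (a) we take $\bar s\le s_1$, and in part (b) we take $s_1\le\bar s\le s_*$.
\begin{enumerate}[label=(B\arabic*)]
\item $\sigma A_{k+1}\le\Lambda w^{-k}$ for $0\le k\le K$, and $L_k\le\Lambda w^{-k}$ for $1\le k\le K$.
\item $-v\cdot(\n u)v\le\ell$ for all unit vectors $v$.
\item $\rho\le\bar\rho\sigma^{-2}$ everywhere, and $\rho\le\bar\rho$ at regular particles. The mean of $\rho$ on any ball of radius $r\le1$ is at most $\bar\rho r^{-4/3}$.
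\item $|u(x)-u(y)|\le\Lambda W(x)(1+|x-y|)^{1+\nu}$.
\end{enumerate}
These hold with room to spare at $s=0$. We will improve them on $[0,\bar s]$. Since (B3) keeps $\det\n X$ positive, this will prove the smoothness assertions.

Note that $W(y)\le W(x)(1+|x-y|)^\nu$. By (B4), we also have $|(\p_s+u\cdot\n)\log W|\le\nu\Lambda\le1$. Thus $W$ changes by a bounded factor along each trajectory.

Write the alignment force as $f=g+f_0+f_1$. Here $f_1$ is the force due to $\kappa\psi_{q_{n+1}}$, and $f_0$ is the force due to $\phi^{\new}$ plus the term $-(\phi^{\old}*\rho)(u-u^\flat)$.

\begin{LEMMA}\label{l:force}
There is a constant $C$ such that, with $d_k=\sigma A_{k+1}+A_k+E_k+C^kk!$ and $D_k=\sum_j\binom kjd_jd_{k-j}$,
\begin{gather}
|\n^kg|\le\e^{0.7}C^kk!\,W\qquad(k\ge1),\label{e:g}\\
|\n^kf_0|\le\e^{2.19}\sigma^{-3/2}D_kW,\qquad |\n^kf_1|\le\e^{2.19}\sigma^{-2}D_kW\qquad(k\ge0).\label{e:f}
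\end{gather}
At core particles, $f_1$ obeys the bound stated for $f_0$. Moreover, $|X-\widehat X|=o(\lambda)$ for $s\le s_1$. For $a\in B_R$, the quantity
\begin{equation}\label{e:rel}
(X-\widehat X)(a,s)-(X-\widehat X)(0,s)
\end{equation}
and its time derivative are $o(1)$, and \eqref{e:rel} is $o(\lambda)$ for $s\le1+\e^{1/2}$.
\end{LEMMA}

\begin{proof}
The kernel $\phi^{\old}$ is a superposition of Gaussians $\gamma_r(\cdot-z)$ with $r\ge\beta$ and $|z|\le Cr/\lambda$. Its total mass, even when weighted by $(r/\lambda)^\nu$, is at most $C\kappa\Lambda$. Indeed, the patches with $m=n-i$ have mass at most $C\kappa\lambda^{i\alpha}$, and $\nu<\alpha/2$. By (B3),
\[
\int|\n^k\gamma_r(x-y-z)|\,(1+|x-y|)^{1+\nu}\rho(y)\dd y\le C^{k+1}k!\,r^{-k}(r/\lambda)^{1+\nu}\bar\rho .
\]
Similarly, $|\n^k(\phi^{\old}*\rho)|\le C^{k+1}k!\,\kappa\Lambda\bar\rho$. By (B4), $|u-u^\flat|\le C\Lambda W$ and $|\n^ku^\flat|\le C^kk!\,\Lambda W$ for $k\ge1$. Leibniz' rule now gives
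\[
|\n^kg|\le C^kk!\,\kappa\lambda^{-1}\Lambda^2\bar\rho\,W\qquad(k\ge1).
\]
Since $\kappa\lambda^{-1}G^2=3G^3\e\le C\e^{0.775}$, this proves \eqref{e:g}.

The force due to a kernel $\varphi$ is $\int\varphi(z)(u(x+z)-u(x))\rho(x+z)\dd z$. By the mean value theorem, its $k$th derivative is bounded by
\[
\sigma^{-1}D_kW\int|z|(1+|z|)^\nu\varphi(z)\rho(x+z)\dd z .
\]
For $\varphi=\phi^{\new}$, the integral is at most
\[
C\kappa\bar\rho\Big(\Lambda\int_0^1r^{-\alpha}\min\{\sigma^{-2},r^{-4/3}\}\dd r+\lambda^{1-\alpha}\sigma^{-2}\Big)\le C\kappa\bar\rho\Lambda G\sigma^{-1/2}.
\]
The remaining part of $f_0$ contributes at most $C\kappa\Lambda\bar\rho\sigma^{-1}D_kW$, because $|\n^k(u-u^\flat)|\le CA_{k+1}W$. For $f_1$, we use (B4) in place of the mean value theorem and obtain
\begin{equation}\label{e:f1loc}
|\n^kf_1(x)|\le C\kappa\Lambda D_kW\int(1+|z|)^2\psi_{q_{n+1}}(z)\rho(x+z)\dd z .
\end{equation}
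Since $\kappa G^3\le C\e^{2.2}$, we arrive at \eqref{e:f}.

In particular, $|f_0|+|f_1|\le\e^{2.18}\sigma^{-2}W$. Gr\"onwall's inequality gives $|X-\widehat X|\le C\Lambda\e^{2.18}$ for $s\le s_1$. After $s_1$, we use $|g(X(a,s))-g(X(0,s))|\le C\e^{0.7}|X(a,s)-X(0,s)|$. It follows that \eqref{e:rel} and its time derivative are $o(1)$, and that \eqref{e:rel} is $O(\e^{1.68})$ up to time $1+\e^{1/2}$.

Consequently, relative to $X(0,s)$, the $i$th core stays within distance $C_0$ of $y_i$. Apart from Gaussian tails of size $e^{-1/\lambda}$, it acts through the $j$th patch only on points within distance $C_0$ of $y_i\pm y_j$. By Lemma \ref{l:jets}(a), no core particle is such a point. Thus the integral in \eqref{e:f1loc} is at most $C\bar\rho$ at core particles.
\end{proof}

\subsection{The radius of analyticity}\label{ss:analytic}
The bounds \eqref{e:f} lose a derivative. To recover it, define
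\[
\sr(s)=\e^{0.4}\exp\Big(-\int_0^s\Big(\ell+\ell_0+\frac1{10\sigma}\Big)\Big),\qquad \omega_k=\frac{k!}{(k+1)^2}.
\]
Up to constant factors, $\sr$ equals $\e^{0.4}\sigma^{1.2}$ for $s\le1$ and $\e^{1.8}\sigma^{-0.2}$ for $s\ge1$. Hence
\begin{equation}\label{e:r}
\sr\ge c\,\e^{1.8},\qquad c\,\e^{-0.1}\le w/\sr\le C\e^{-0.4}\sigma^{0.3}.
\end{equation}
We will repeatedly use the elementary bound $\sum_j\binom kj\omega_j\omega_{k-j}\le C_0\omega_k$.

\begin{LEMMA}\label{l:analytic}
For a small absolute constant $c_0$, we have
\begin{equation}\label{e:ansatz}
\max\{\sigma A_{k+1},L_k\}\le c_0\,\omega_k\sr^{-k}\qquad(k\ge1).
\end{equation}
Consequently, for $k\le K+1$,
\begin{equation}\label{e:fnat}
|\n^kf_0|\le C\e^{1.78}\sigma^{-1.2}w^{-k}W,\qquad |\n^kf_1|\le C\e^{1.78}\sigma^{-1.7}w^{-k}W,
\end{equation}
and $f_1$ obeys the first bound at core particles.
\end{LEMMA}

\begin{proof}
For $k\le K$, \eqref{e:ansatz} follows from (B1) and \eqref{e:r}. For $k>K$, it holds strictly at $s=0$ by (A3).

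Apply $(v\cdot\n)^k$ to the equations for $u$ and $\log\rho$, and evaluate at a point and a unit vector $v$ where the relevant supremum is attained. By maximality in $v$, only the component of $(\n u)v$ parallel to $v$ contributes to the leading commutator term. So (B2) gives, for the one-sided time derivatives,
\begin{align*}
\dot A_{k+1}&\le\big((k+2)\ell+1\big)A_{k+1}+\sum_{j=2}^k\binom{k+1}jA_jA_{k+2-j}+\sup_x\frac{|\n^{k+1}f|}W,\\
\dot L_k&\le k\ell L_k+\sum_{j=2}^k\binom kjA_jL_{k+1-j}+3A_{k+1}.
\end{align*}
Suppose \eqref{e:ansatz} holds at some time for all indices. Since $\binom{k+1}j\le(k+1)\binom k{j-1}$, each sum is at most $C_0c_0k/\sigma$ times the asserted bound for the corresponding unknown. Induction on $\n\rho=\rho\n\log\rho$ gives $E_k\le\omega_k\sr^{-k}$ if $c_0$ is small. Hence $D_k\le C\Lambda^2\omega_k\sr^{-k}$. Lemma \ref{l:force} and \eqref{e:r} now yield, uniformly in $k$,
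\[
|\n^{k+1}f|\le C\Lambda^2\e^{2.19}\sigma^{-2}\omega_{k+1}\sr^{-k-1}W+\e^{0.7}C^{k+1}(k+1)!\,W\le o(1)\,k\sigma^{-2}\omega_k\sr^{-k}W .
\]
Thus, if equality holds in \eqref{e:ansatz} for some $k>K$, the logarithmic derivative of the unknown in question is at most
\[
(k+2)\ell+1+\frac k{20\sigma}\quad\text{for }A_{k+1},\qquad k\ell+\frac3\sigma+\frac k{20\sigma}\quad\text{for }L_k .
\]
The logarithmic derivative of its asserted bound is at least $k(\ell+\ell_0)+(\frac k{10}-1)/\sigma$. This is strictly larger because $k>100$.

To exclude a first time of equality, we must know that only finitely many indices matter. Here we use $\bar n<\infty$. The protocol satisfies $\|\n^i\phi\|_{L^1}\le C_\phi^{i+1}\sqrt{i!}$. Write $f=\phi*(\rho u)-u\,(\phi*\rho)$ and let the derivatives of each convolution fall on $\phi$. This bounds $|\n^{k+1}f|/W$ by $C'\omega_k\sr^{-k}$, using \eqref{e:ansatz} only up to index $k$. The constant $C'$ may depend on the solution and on $\bar n$, but not on $k$. For $k$ beyond some $k_0$, the comparison above therefore proves \eqref{e:ansatz} by induction on $k$, on any time interval where it holds up to index $k_0$. This establishes \eqref{e:ansatz}.

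Finally, interpolate between (B1) and \eqref{e:ansatz}, using \eqref{e:Kol} with $n=100K$. We obtain
\[
\sigma A_{K+2}+L_{K+1}\le C\Lambda\,(w/\sr)^{1.01}w^{-K-1}.
\]
Hence $D_k\le C\e^{-0.41}\sigma^{0.3}w^{-k}$ for $k\le K+1$, and \eqref{e:fnat} follows.
\end{proof}

\subsection{The reference flow}\label{ss:ref}
By \eqref{e:g}, we have $\widehat X=\id+su^0+\Xi$, where the spatial derivatives of $\Xi$ and $\dot\Xi$ of orders $1,\dots,K+1$ are $O(\e^{0.7}W)$. Once the bootstrap reaches $s_1$, this gives the bound $|\cM_1-\cM_0|\le C\e^{0.7}$. We can also write
\begin{equation}\label{e:form}
\widehat X(a,s)=(1-s)a+sH(a)+\xi(a,s),\qquad \|\n\xi\|_{C^K}=o(\sigma),\quad \|\n\dot\xi\|_{C^K}=o(1),
\end{equation}
where $\cJ(H_j)=\cJ(H_*)$ for all $j$ and $\|\n H-I-\n u^0\|_{C^K}=o(1)$. In part (a), we obtain $H$ by correcting $\id+u^0$ with multiples of the fields $b^i$ of size $O(\e^{0.6})$; this suffices because $\sigma\ge\e^{1/2}$. In part (b), we take $H=\widehat X(\cdot,1)$ and $\xi=\Xi(s)-s\Xi(1)$, so that $\|\n\xi\|_{C^K}\le C\e^{0.7}\sigma$. In that case the next lemma applies up to time $1+3/G$.

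\begin{LEMMA}\label{l:ref}
Each $\widehat X(\cdot,s)$ is a diffeomorphism. Its Eulerian velocity $\widehat u$ and density $\widehat\rho$ satisfy
\begin{equation}\label{e:refbd}
|\n^{k+1}\widehat X^{-1}|+\frac{|\n^{k+1}\widehat u|}W\le C\sigma^{-1-3k/2}\quad(0\le k\le K),\qquad |\n^k\log\widehat\rho|\le C\sigma^{-3k/2}\quad(1\le k\le K).
\end{equation}
At regular labels, these bounds hold without the powers of $\sigma$. At labels in the $j$th core, we have
\begin{gather}
\widehat\rho(x,s)\le C_\beta\big(\sigma+|P_j(x-\widehat X(y_j,s))|^{2/3}\big)^{-2},\qquad |\n\widehat u|\le\frac{C_0}{|1-s|},\label{e:core}\\
-v\cdot(\n\widehat u)v\le C\Big(1+\frac\e{\sigma^2}\Big)+\begin{cases}1.09/\sigma,&s\le1,\\0.09/\sigma,&s>1,\end{cases}\qquad |v|=1.\label{e:sym}
\end{gather}
At these labels, $\det\n\widehat X(s')\ge\frac34\det\n\widehat X(s)$ whenever $1\le s\le s'$.
\end{LEMMA}

\begin{proof}
Consider first a core label, in the coordinates used to define $H_j$, so that $|a|\le r_1$. The condition $\cJ(H_j)=\cJ(H_*)$ says that
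\[
(H_j)_\perp=(\beta\e+|a|^2)Ja_\perp+O_0(|a|^4),\qquad \n_\perp(H_j)_3(0)=0 .
\]
Put $S=(\beta\e+|a|^2)I+2a_\perp\otimes a_\perp$ and $B=(1-s)I+sJS$. Then
\[
F:=\n\widehat X=\begin{pmatrix}B+O_0(|a|^3)&O_0(|a|^2)\\O_0(|a|)&1+2s+O_0(\eta+|a|)\end{pmatrix}+o(\sigma),\qquad
B^{-1}=\frac{(1-s)I-sJS}{(1-s)^2+s^2\det S}.
\]
Let $m=|1-s|+\beta\e+|a|^2$. Then $\det B$ is comparable to $m^2$ and $|B^{-1}|\le C_0/m$. Taking a Schur complement gives
\[
\det F=(1+2s)\big(1+O_0(r_1+\eta)\big)\det B,\qquad F^{-1}=\diag(B^{-1},0)+O_0(1+r_1/m).
\]
Since $\det B$ increases for $s\ge1$, the last assertion follows. Since $|\widehat X_\perp(a)-\widehat X_\perp(0)|\le C_0m^{3/2}$, so does \eqref{e:core}.

For \eqref{e:sym}, we may assume $s\ge\frac12$. By \eqref{e:form},
\[
-s\n\widehat u=-s\dot FF^{-1}=F^{-1}-I+o(1)F^{-1}.
\]
The symmetric part of $JS$ has eigenvalues $\pm|a_\perp|^2$, and $\det S\ge3|a_\perp|^4$. With $y=s|a_\perp|^2/|1-s|$, the symmetric part of $B^{-1}$ is therefore at most
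\[
\frac1{|1-s|}\max_{y\ge0}\frac{y\pm1}{1+3y^2}=\frac{\sqrt{4/3}\pm1}{2|1-s|},
\]
with the upper sign for $s<1$. The two constants are less than $1.08$ and $0.08$. We choose $r_1$ small, and use $|\n\widehat u|\le C/\e$ when $|1-s|\le\e$. This proves \eqref{e:sym}.

For the higher derivatives, rescale labels near $a$ by $m^{1/2}$, the transverse coordinates of the image by $m^{3/2}$, and its axial coordinate by $m^{1/2}$. We have $|\n\widehat X_\perp|\le Cm$ and $|\n^2\widehat X_\perp|\le Cm^{1/2}$. At the base point, the rescaled map thus has bounded derivatives up to order $K+1$ and a Jacobian bounded below. Inverting it and scaling back gives \eqref{e:refbd}, since $m\ge\beta\sigma$.

At regular labels, $\det\n\widehat X$ has an absolute positive lower bound. Outside $B_R$ this follows from (A2). Inside $B_R$ it follows from (A1) and Lemma \ref{l:blocks}, once $\eta$ is small in terms of $r_1$. The bounds at these labels then follow from (A3). Finally, a local diffeomorphism of the torus that is homotopic to the identity is a diffeomorphism.
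\end{proof}

\subsection{Comparison with the reference flow}\label{ss:compare}
Fix $s\le\bar s$. We write $w,\sigma$ for the values at time $s$, and $w',\sigma'$ for those at an earlier time $s'$. Parametrize particles by $x=\widehat X(a,s)$, and set
\[
Z(x,s')=\widehat X(a,s'),\qquad \zeta(x,s')=(X-\widehat X)(a,s'),\qquad Y(x)=x+\zeta(x,s).
\]
At time $s$ we then have
\begin{equation}\label{e:Y}
u\circ Y=\widehat u+\dot\zeta,\qquad \rho\circ Y=\widehat\rho/\det\n Y,
\end{equation}
and for $s'\le s$,
\begin{equation}\label{e:zeta}
\ddot\zeta=(f_0+f_1+g)(Z+\zeta,s')-\mathbf 1_{\{s'\le s_1\}}g(Z,s').
\end{equation}

\begin{LEMMA}\label{l:compare}
For $1\le k\le K+1$, we have at time $s$ that
\begin{equation}\label{e:zetabd}
|\n^k\zeta|+\sigma|\n^k\dot\zeta|\le C_1\delta\,w^{1-k}W .
\end{equation}
At core labels, $|\n^k\zeta|+|\n^k\dot\zeta|=o(w^{1-k})$.
\end{LEMMA}

\begin{proof}
We argue along one trajectory, for as long as $|\n^k\zeta|\le w^{1-k}$ for $1\le k\le K+1$. The estimates below improve this bound, so it persists up to time $s$.

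Since $Z=x+(\widehat X(s')-\widehat X(s))\circ\widehat X(s)^{-1}$ and $(s-s')/\sigma\le Cw'/w$, Lemma \ref{l:ref} gives $|\n^kZ|\le Cw'w^{-k}$. The chain rule therefore yields the implication
\begin{equation}\label{e:chain}
|\n^jF|\le\bar F\,(w')^{-j}\quad(1\le j\le k)\qquad\Longrightarrow\qquad|\n^k(F(Z+\zeta))|\le C\bar Fw^{-k}.
\end{equation}
Call a term of \eqref{e:zeta} \textit{negligible} if the time integral of the norm of its $k$th derivative is $o(w^{1-k}W)$.

\textit{Step 1: The negligible terms.} By \eqref{e:fnat} and \eqref{e:chain}, $f_0$ is negligible, because
\[
\int\e^{1.78}(\sigma')^{-1.2}\dd s'\le C\e^{1.58}=o(\lambda).
\]
The same is true of $f_1$ at core labels. For $s'\le s_1$ we have $|\zeta|\le w$, so
\[
|\n^k(g(Z+\zeta)-g(Z))|\le C\e^{0.7}w^{1-k}W .
\]
For $s'>s_1$, apply \eqref{e:chain} to $g$ with $\bar F=C\e^{0.7}w'W$; the integral of this function is at most $C\e^{1.95}W$. Thus the terms involving $g$ are negligible too. This proves the assertion about core labels.

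\textit{Step 2: Regular labels with $s\le1$.} Apply \eqref{e:chain} to $f_1$ with $\bar F=C\e^{1.78}(\sigma')^{-1.7}W$. One time integration gives $C\e^{1.78}\sigma^{-0.7}W=o(wW/\sigma)$, and two give $C\e^{1.78}W=o(wW)$.

\textit{Step 3: Regular labels with $s>1$.} Now $w=\lambda$ and $|\n^kZ|\le C$, so \eqref{e:chain} holds with $\lambda$ in place of $w'$. In the formula for $f_1$, let the derivatives fall on the patches or on $u(x)$. By (B1), $|\n^ju|\le\lambda^{-j}W$ for $1\le j\le K+1$. Hence
\begin{equation}\label{e:smooth}
|\n^kf_1(x)|\le C_\beta\kappa\lambda^{-k}\int\widetilde\psi(x-y)\big(W(x)+|u(y)-u(x)|\big)\rho(y)\dd y,
\end{equation}
where $\widetilde\psi$ is defined like $\psi_q$, using the measures $\mu_j$ and Gaussians of twice the width.

Let $\mathcal I=[1-\e^{1/2},1+\e^{1/2}]$. By (B3) and (B4), the right side of \eqref{e:smooth} is at most $\e^{2.19}(\sigma')^{-2}\lambda^{-k}W$. Times outside $\mathcal I$ are therefore negligible. So is the part of the integral where $y$ is a regular particle, and so are the Gaussian tails.

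It remains to treat core particles $y$ at times $s'=1+\e\tau\in\mathcal I$. Because $\cM_1=0$, \eqref{e:form} gives
\begin{equation}\label{e:axis}
\widehat X(y_i,s')-\widehat X(0,s')=z_i+(s'-1)e_i+O(\e^{0.7}\sigma').
\end{equation}
Combine this with \eqref{e:core}, the bound on \eqref{e:rel}, and Step 1 applied at time $s'$. On the $i$th core we obtain
\begin{equation}\label{e:filament}
\e^2\rho\big(X(0,s')+z_i+\lambda y,\,s'\big)\le C_\beta\big(1+|\tau|+|P_iy|^{2/3}\big)^{-2}.
\end{equation}
The particles on which the cores act have labels in $B_R$, so $|u(y)-u(x)|\le C_0$ for them. Also, $\kappa\e^{-2}\dd s'=3G\lambda\dd\tau$. The action of core $i$ through patch $j$ therefore contributes at most
\begin{equation}\label{e:Kij}
C_\beta G\lambda^{1-k}\int\cK_{ij}\dd\tau
\end{equation}
to $\int_{\mathcal I}|\n^kf_1|\dd s'$, where $\cK_{ij}$ is evaluated at a translate, or a reflected translate, of the rescaled position of the particle.

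On $\mathcal I$ we have $\n Z=I+o(1)$, and $\lambda^{k-1}\n^kZ=o(1)$ for $k\ge2$. So the constant in \eqref{e:chain} is absolute there. We conclude that $|\n^k\dot\zeta|\le C_1G\lambda^{1-k}W$. Since $\sigma$ and $s-s'$ are at most $2\delta/G$ for $s'\in\mathcal I$, this proves \eqref{e:zetabd}.
\end{proof}

We now close the bootstrap, with $\delta$ small in terms of $C_1$. By \eqref{e:zetabd}, $\n Y$ is close to the identity. Formula \eqref{e:Y} and Lemma \ref{l:ref} give (B1) with $C$ in place of $\Lambda$. They also give (B3) with $C\Lambda G^2$ in place of $\bar\rho$; for the means, integrate \eqref{e:core} across the axis. At core labels, $(\n u)\circ Y=\n\widehat u+o(1/\sigma)$, and at regular labels, $|\n u|\le2|\n\widehat u|+2C_1\delta/\sigma$. So \eqref{e:sym} improves (B2).

For (B4), note that $|\n\widehat u|\le CW$ away from the cores, and that each core has bounded diameter and carries a bounded oscillation of $\widehat u$. Moreover, $\dot\zeta$ is the sum of $\int(f_0+f_1)\dd s'$, which is $o(W)$, and of a term with gradient $o(W)$. Thus (B4) holds with $C$ in place of $\Lambda$.

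This proves part (a) of Theorem \ref{t:step} and the smoothness in part (b). The uniform bounds follow from (B1), (B3), and \eqref{e:ansatz}. Since $\det\n\widehat X$ and $\det\n Y$ are at most $1+CW$, the first bound in \eqref{e:lower} holds. The second follows from \eqref{e:refbd}.

\subsection{The next state}\label{ss:next}
It remains to show that $(\rho',u')$ is admissible. Take $s=s_*$, and write
\[
x=\widehat X(0,s_*)+\lambda x',\qquad Y'(x')=\frac{Y(x)-x_*}\lambda,\qquad V(x')=\frac1{G\lambda}\int_{\mathcal I}f_1(Z+\zeta,s')\dd s' .
\]
For $1\le k\le K+1$, Lemma \ref{l:compare} gives $|\n^k(Y'-\id)|\le C_1\delta$. At regular labels, the contribution of $\widehat u$ to the derivatives of $u'$ is $O(W/G)$. The proof of that lemma thus shows that
\begin{equation}\label{e:V}
\n^k(u'\circ Y')=\n^kV+o(W),\qquad |\n^kV|\le C_1\mathbf 1_{\{a\in B_R\}}+o(W).
\end{equation}

\textit{Step 1: Verification of (A1).} Let $|x'|\le2R$. During $\mathcal I$, the corresponding particle is at $X(0,s')+\lambda(x'+o(1))$. Only the $j$th core acts on it through the $j$th patch.

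Fix $\tau$ and let $s'=1+\e\tau$. In the $j$th core, rescale labels by $\e^{1/2}$, transverse positions by $\lambda$, and axial positions by $\e^{1/2}$. By \eqref{e:form}, the reference flow converges locally in $C^1$, and it differs by $o(1)$ from
\[
a\mapsto\Big(-\tau a_\perp+(\beta+|a|^2)Ja_\perp,\ \big(3+\n\cdot u^0(y_j)\big)a_3\Big).
\]
Here we used that the horizontal block of $\n H_j(0)$ has trace zero. Axial displacements of size $O(\e)$ disappear in this scaling. So \eqref{e:axis}, the bound on \eqref{e:rel}, and Lemma \ref{l:compare} give, locally uniformly in $(y,\tau)$,
\[
\e^2\rho\big(X(0,s')+z_j+\lambda y,\,s'\big)=\frac{c_j}3\varrho_\beta(P_jy,\tau)+o(1),\qquad c_j=\frac{3\rho^0(y_j)}{3+\n\cdot u^0(y_j)}=1+O_0(\delta^{1/2}).
\]
The velocity of this material relative to our particle is $e_j+o(1)$. We insert these facts into the definition of $f_1$, with \eqref{e:filament} as a majorant. Since $\kappa/(3\e)=G\lambda$, we find
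\[
V=\sum_jc_jU_j^{q_{n+1}}+o(1)\qquad\text{on }B_{2R}.
\]
By \eqref{e:V} and interpolation, this holds in $C^5$. Recall that $u'(0)=\bar u_q(0)=0$ and that the $U_j^q$ are divergence-free. Lemma \ref{l:jets}(b) now gives
\[
\|u'-\bar u_{q_{n+1}}\|_{C^4(B_R)}\le\frac{\eta^2}5+C_1\delta^{1/2}+o(1),\qquad |\n\cdot u'|\le C_1\delta+o(1)\quad\text{on }B_R .
\]
The first component of $\cM_1=0$ implies $\widehat\rho=4+o(1)$ for $|x'|\le2R$. Hence $|\rho'-1|\le C_1\delta+o(1)$ on $B_R$. This proves (A1).

\textit{Step 2: Verification of (A2).} For labels in $B_R$, we have $\rho'\le C\sigma^{-2}\le CG^2\le\Lambda G^2$. For the other labels, (A2) gives $\det\n\widehat X\ge\frac12-o(1)$, so $\rho'\le\frac34\Lambda G^2$.

Now consider a point outside $B_R$ in the new variables, and suppose first that its label is regular. Then $|x'|\ge R/2$. During $\mathcal I$, the particle stays at distance at least $\lambda R/4$ from $X(0,s')$, because that ball is filled by particles with $|x'|<R/2$. By Lemma \ref{l:jets}(a), the terms \eqref{e:Kij} that act on it are either those with $i=j$, evaluated outside $B_{R/4}$, or at most two others. Lemma \ref{l:jets}(c) gives $|\n V|\le C_\beta\eta'+o(1)$. Our choice of $\eta'$ makes $|\n u'|\le\frac1{20}$, and so $\det(I+s\n u')\ge\frac12$ for $s\le2$.

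If the label is in a core, then $\n u'=G^{-1}\n\widehat u+o(1)$. The reference flow is free after $s_1$. Therefore, for $0\le s\le2$,
\[
\det(I+s\n u')=\frac{\det\n\widehat X(s_*+s/G)}{\det\n\widehat X(s_*)}+o(1)\ge\frac12 .
\]

\textit{Step 3: Verification of (A3).} Let $W'$ be the weight in the new variables. Since $\lambda^\nu=\frac12$, we have $W'\ge\frac12W(\cdot,s_*)$ everywhere, and $W'\ge\frac13$ at labels in $B_R$.

Let $k\le K$. At regular labels, \eqref{e:V} gives $|\n^{k+1}u'|\le C_1W'$. At core labels, Lemmas \ref{l:ref} and \ref{l:compare} give $|\n u'|\le C_0/\delta$, and the higher derivatives are $o(1)$. By \eqref{e:Y}, $|\n^k\log\rho'|\le C_1\delta+o(1)$ for $k\ge1$. These bounds suffice for small $\delta$.

For $k>K$, \eqref{e:ansatz} and the bound $\sr/\lambda\ge c\,\e^{0.3}$ give
\[
\frac{|\n^{k+1}u'|}{W'}+|\n^k\log\rho'|\le C\,(C\e^{-0.3})^kk!\le\e^{-k/3}k!\,.
\]
This completes the proof of Theorem \ref{t:step}. \qed

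\section{Construction of the singular solution}

We now prove Theorem \ref{t:main}. Fix $\e$ small enough for Section \ref{s:generation}, and put $T_n=s_*\sum_{m<n}G^{-m}$ and $T=\lim T_n<\infty$.

\subsection{Choice of the parameters}
Periodize $\bar u_{q_0}$ with period $10R$, and let $u^0$ be a partial sum of its Fourier series. If the degree is large, independently of $q_0$ and $\e$, then $(1,u^0)$ is admissible with parameter $q_0$.

Fix $\bar n<\infty$, set $q_{\bar n+1}=0$, and regard $\mathbf q=(q_0,\dots,q_{\bar n})\in Q^{\bar n+1}$ as an unknown. It determines the data and the protocol $\phi_{\bar n}$, and hence a solution of \eqref{e:Lag}. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For any admissible state, Theorem \ref{t:step}(a) allows us to define
\[
\cN=\cM_0+\chi\big(\e^{-0.6}|\cM_0|\big)(\cM_1-\cM_0).
\]
By \eqref{e:M0}, $\cN$ is within $\eta$ of the parameter of the state. If $\cN=0$, then $|\cM_0|\le C\e^{0.7}$. In that case $\chi=1$ and $\cM_1=0$, so Theorem \ref{t:step}(b) applies.

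Define closed sets $\mathcal E_0=Q^{\bar n+1}$ and $\mathcal E_{n+1}=\{\mathbf q\in\mathcal E_n:\cN_n(\mathbf q)=0\}$. Here $\cN_n(\mathbf q)$ is the value of $\cN$ for the state at time $T_n$, expressed in the units of generation $n$ and in the Galilean frame of the particle with label $0$. By induction, this state is admissible with parameter $q_n$ whenever $\mathbf q\in\mathcal E_n$. Thus $\mathbf q\mapsto q_n-\cN_n(\mathbf q)$ is a continuous map from $\mathcal E_n$ to $Q$.

Extend each of these maps, for $0\le n\le\bar n$, to a continuous map $Q^{\bar n+1}\to Q$ by Tietze's theorem. By Brouwer's theorem, their product has a fixed point $\mathbf q$. If this point lies in $\mathcal E_n$, then $\cN_n(\mathbf q)=0$, so it lies in $\mathcal E_{n+1}$. Hence Theorem \ref{t:step}(b) applies in every generation $n\le\bar n$.

\subsection{Bounds on the density and passage to the limit}
For the solution just selected, (A1) and \eqref{e:lower} show that
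\begin{equation}\label{e:growth}
\rho(X(0,t),t)\ge c\,4^n,\qquad T_n\le t\le T_{n+1},\quad n\le\bar n .
\end{equation}

Next, consider any particle during generation $n$. Let $m\le n$ be the last generation that it starts inside $B_R$, and put $m=0$ if there is none. Its density at time $T_m$ is at least $\frac12$ in the original units. By \eqref{e:lower}, each generation multiplies its rescaled distance from the center by at least $(CG\lambda)^{-1}\ge\lambda^{-1/2}$. Its weight at the start of generation $m+1+i$ is therefore at most $2^{-i/2}$. Using \eqref{e:lower} again, we obtain
\begin{equation}\label{e:novac}
\rho\ge\tfrac12\exp\Big(-C-C\sum_{i\ge0}2^{-i/2}\Big)\qquad\text{on }[0,T_{\bar n+1}].
\end{equation}

Now let $\bar n\to\infty$ along a subsequence for which every $q_n$ converges. The velocities are uniformly bounded by the maximum principle. On each $[0,T_n]$, all derivatives of $(\rho,u)$ are bounded independently of $\bar n$, by Theorem \ref{t:step}(b) and the equations. The protocols converge to $\phi_\infty$ in $L^1(\min\{1,|x|\}\dd x)$. By the Arzel\`a--Ascoli theorem, a further subsequence converges to a smooth solution of \eqref{e:EA} on $[0,T)$ with protocol $\phi_\infty$. It satisfies \eqref{e:growth} for every $n$, and it satisfies \eqref{e:novac} on $[0,T)$.

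\subsection{Properties of the protocol; uniqueness}\label{ss:conclusion}
By \eqref{e:phi}, we have $\phi_\infty=c_\alpha\kappa\Lambda(1+h)|x|^{-3-\alpha}$, where
\[
h(x)=\frac1{c_\alpha\Lambda}\sum_{m\ge0}\Big|\frac x{\lambda^m}\Big|^{3+\alpha}\psi_{q_{m+1}}\Big(\frac x{\lambda^m}\Big).
\]
For fixed $\e$, the functions $\psi_q$ form a bounded subset of the Schwartz class. So $|y|^k|\n^k(|y|^{3+\alpha}\psi_q)|\le C_k\min\{|y|,|y|^{-1}\}$, and summation gives the derivative bounds in \eqref{e:h}. The rescaled copies of a dyadic shell are disjoint, and $\mu_j^q\le\mu_j$. Hence
\[
\int_{r<|x|<2r}\frac{h(x)}{|x|^3}\dd x\le\frac1{c_\alpha\Lambda}\int|y|^\alpha\sup_q\psi_q(y)\dd y\le\frac C\Lambda,
\]
which is at most $\theta$ if $\e$ was chosen small enough.

For $d>3$, use $d$-dimensional Gaussians in the first term of \eqref{e:phi}. In the second term, multiply $\psi_q$ by the normalized Gaussian of width $1$ in the additional variables, and replace $3+\alpha$ by $d+\alpha$. Then \eqref{e:h} holds for the same reasons. Integrating out the additional variables returns $\phi_\infty$, so our solution, extended trivially, solves the $d$-dimensional system. A rescaling of space and time normalizes the period and the constant in front of the protocol.

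It remains to prove uniqueness. Let $X$ and $\widetilde X$ be the flows of two classical solutions with the same data, and put $\zeta=X-\widetilde X$. For short times, both flows have gradient close to the identity. We subtract the two copies of \eqref{e:Lag}, test with $\dot\zeta\rho^0$, and symmetrize. Write
\[
[F]^2=\int_{\T^d}\int_{\R^d}\frac{|F(a)-F(b)|^2}{|a-b|^{d+\alpha}}\dd b\dd a .
\]
Since $\phi\ge|x|^{-d-\alpha}$, $|\n\phi|\le C|x|^{-d-\alpha-1}$, and the velocities are Lipschitz, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int|\dot\zeta|^2\rho^0\dd a+c\,[\dot\zeta]^2\le C[\zeta]^2\le Ct\int_0^t[\dot\zeta]^2\dd t',
\]
with constants that now depend on $\phi$ and on the two solutions. Integrating in time shows that $\zeta=0$ for small $t$. The argument can be restarted from any time at which the solutions agree, so they coincide on $[0,T)$. This proves Theorem \ref{t:main}. \qed

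\end{document}
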